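\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cannibalization Revisited:\\ Short Proofs for Correlation-Robust Unit-Demand Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller prices $n$ items for a unit-demand buyer. She knows the distribution of each item's value, and an adversary decides how the values are correlated. Babaioff, Feldman, Gonczarowski, Lucier and Talgam-Cohen (2020) proved that the adversary's best response can be computed in polynomial time, whereas the seller's best prices are NP-hard to approximate within $n^{1/2-\epsilon}$. We give short proofs of both theorems, each with a stronger conclusion. The best response comes from one greedy sweep, whose optimality is certified by a union bound and which yields a formula for the worst-case revenue. The hardness proof uses a single joint distribution against all prices, and raises the inapproximability factor to $n^{1-\epsilon}$, where the exponent is best possible.
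\end{abstract}

\section{Introduction}

The revenue of a seller with several items depends both on how much the buyer may value each item and on how these values move together. The second kind of information is much harder to obtain than the first. Carroll~\cite{Carroll} therefore proposed to give the seller only the marginal distributions, and to judge a mechanism by its revenue under the least favorable joint distribution. He showed that for an additive buyer it is then optimal to sell the items separately.

Babaioff, Feldman, Gonczarowski, Lucier and Talgam-Cohen~\cite{BFGLT} took up the case of a \emph{unit-demand} buyer. Here a cheap item can take a sale away from an expensive one, an effect known as \emph{cannibalization}. Their central finding is a contrast between the two sides of the problem: the worst correlation for given prices is easy to find, but good prices are hard to find even approximately. In this paper we give simpler proofs of both sides.

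We begin with the adversary. The following is Theorem~1.1 of~\cite{BFGLT}.

\begin{theorem}[See Theorem~\ref{thm:br}]\label{intro:br}
There is a polynomial-time algorithm that takes item prices and explicitly listed discrete marginals, and outputs a revenue-minimizing joint distribution with these marginals, together with its revenue.
\end{theorem}

The idea is to decide first \emph{how often} each item is sold, and only then to build a distribution. The first task is a greedy computation on $n$ numbers, and the second is done by sorting.

We then turn to the seller, and to the main negative result of~\cite{BFGLT}. Their Theorem~1.2 is the following statement with $n^{1/2-\epsilon}$ in place of $n^{1-\epsilon}$.

\begin{theorem}[See Theorem~\ref{thm:hard}]\label{intro:hard}
Fix $\epsilon\in(0,1)$. Given $n$ marginals of $\mathrm{poly}(n)$ bits each, it is NP-hard to find prices whose worst-case revenue is within a factor $O(n^{1-\epsilon})$ of that of the best prices.
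\end{theorem}

Offering a single item already gives an $O(n)$-approximation, so the exponent cannot be improved. The only outside result used in our proofs is the hardness of approximating the maximum independent set, in the same form in which~\cite{BFGLT} uses it.

The third result of~\cite{BFGLT}, a constant-factor guarantee for marginals with monotone hazard rate, already has an elementary proof. For completeness, Section~\ref{sec:mhr} condenses that proof to a paragraph.

\subsection{Comparison with the Original Proofs}

\paragraph{The best response.}
The algorithm of~\cite{BFGLT} assembles valuation profiles item by item, and rewires the existing profiles whenever it moves on to a new item. Its analysis rests on an exchange procedure, \emph{sift\&lift}, which shows that one coupling is optimal for all prefixes of the price order at once. This is done for uniform distributions on multisets, and a further step adapts it to general probabilities and general joint distributions. We replace the algorithm by a different one, whose output has the same guarantees. It never undoes a decision and handles arbitrary probabilities directly. No exchange argument is needed, because for each prefix the sweep exhibits a threshold at which a union bound is tight.

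\paragraph{Hardness.}
Both reductions start from independent set and give each item its own exponential scale of values. An item cannibalizes a neighbor by sometimes taking a value on the neighbor's scale. The danger is that the seller may then price the item on that scale as well. In~\cite{BFGLT} this is discouraged by damping the relevant probabilities by $1/\sqrt n$. The analysis must then separate three ranges of prices, split the vertices by degree, build a correlation that depends on the prices, and extract an independent set greedily. The damping is also the source of the exponent $1/2$.

We do not damp. Instead we take the items to be tuples of vertices, so that only a few scales can profit from such pricing at all. One joint distribution, fixed in advance, then defeats every pricing. As a result our reduction, unlike the original one, does not need the best-response algorithm as a subroutine.

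\subsection{Other Related Work}

Our reduction borrows from work on pricing against a \emph{known} distribution. Buyers with one value for all the items they desire, arranged on geometric scales, were used by Briest~\cite{Briest}; see also Briest and Krysta~\cite{BK}. Chalermsook, Laekhanukit and Nanongkai~\cite{CLN} relate such instances to semi-induced matchings, and bound these matchings in graph products by a subadditivity inequality. The use of a graph product here is their idea, and the counting in Lemma~\ref{lem:ub} is a direct proof of the bound of this kind that we need. Our contribution is to observe that the gap survives when the seller is told only the marginals. The half-price calculation that verifies this (Lemma~\ref{lem:lb}) follows Lemma~4.2 of~\cite{BFGLT}.

The adversary's problem belongs to the study of distributions with given marginals. For two alternatives, our formula is a discrete form of the bound of Makarov~\cite{Makarov} and R\"uschendorf~\cite{Ruschendorf}. Ansari~\cite{Ansari} characterizes the possible laws of the maximum of random variables with given marginals. The existence statement in Lemma~\ref{lem:couple} is in substance a finite case of that characterization, and we prove it by a direct construction with small support. The cheapest-first rule in our sweep is in the spirit of the greedy algorithm of Edmonds~\cite{Edmonds}. Finally, for rational input, polynomial solvability alone can also be derived from the general oracle framework of Altschuler and Boix-Adser\`a~\cite{AB} for multimarginal optimal transport. That route relies on the ellipsoid method, and does not by itself give the formula or the simultaneous optimality.

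\section{Preliminaries}

\subsection{Model}

There are $n$ items, and the buyer's value $v_i\ge0$ for item $i$ has distribution $F_i$. A joint distribution $F$ of $(v_1,\dots,v_n)$ is \emph{compatible} if its marginals are $F_1,\dots,F_n$. A \emph{pricing} is a vector $p\in[0,\infty]^n$, where an infinite price means that the item is not offered. The buyer's options are to buy one item $i$, for utility $v_i-p_i$, or to buy nothing, for utility $0$. She takes an option of highest utility.

As in~\cite{BFGLT}, ties may be broken by any consistent rule: given the prices and a utility level, the options that tie at that level are ranked in a fixed strict order.

\subsection{The Max-Min Pricing Problem}

Let $R(p,F)$ be the buyer's expected payment under pricing $p$ when her values are drawn from $F$. The \emph{robust revenue guarantee} of $p$ and the optimal guarantee are
\[
R(p)=\inf_{F\text{ compatible}}R(p,F)\qquad\text{and}\qquad R^*=\sup_p R(p).
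\]
A compatible $F$ that attains the infimum is a \emph{best response} to $p$. A pricing $p$ is a \emph{$\rho$-approximation} to the max-min pricing problem if $R(p)\ge R^*/\rho$.

\section{The Adversary's Best Response}

Fix a pricing and finitely supported marginals, each given as a list of values and probabilities. Replace any infinite price by a finite one above the item's largest value. Treat buying nothing as one of the $n$ items, with value and price $0$, and number the items so that $0=p_1\le\dots\le p_n$.

An \emph{atom} is a pair consisting of an item and one of its possible values. Utility and the tie-breaking rule order the atoms strictly. Give them \emph{ranks} $1,\dots,m$, starting from the buyer's favorite. Let $X_i$ be the rank of the atom realized by item $i$. The item sold, which we denote by $J$, is the one with the smallest $X_i$. For $0\le t\le m$ and $1\le k<n$, define
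\[
a_i(t)=\Pr[X_i\le t],\qquad M(t)=\max_i a_i(t),\qquad
L_k=\max_{0\le t\le m}\Bigl(M(t)-\sum_{i\le k}a_i(t)\Bigr).
\]
None of these numbers depends on the correlation. Taking $t=0$ shows that $L_k\ge0$.

\begin{theorem}\label{thm:br}
Every compatible distribution satisfies $\Pr[J>k]\ge L_k$ for all $k$. One can compute in polynomial time a compatible distribution for which all of these inequalities are equalities. This distribution is a best response, and
\[
R(p)=\sum_{k=1}^{n-1}(p_{k+1}-p_k)\,L_k .
\]
\end{theorem}

\subsection{The Adversary's Algorithm}

Under any correlation, the buyer ends up with an atom of rank at most $t$ with probability at least $M(t)$. Item $i$ can supply at most $a_i(t)$ of this probability. The algorithm meets these requirements one at a time, always from the cheapest supply available.

\begin{quote}
\textbf{Sweep.} Start with weights $w_1=\dots=w_n=0$. In round $t=1,\dots,m$, go through $i=1,\dots,n$ in order, and raise $w_i$ as far as the constraints $w_i\le a_i(t)$ and $\sum_j w_j\le M(t)$ allow.

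\medskip
\textbf{Layout.} Split the law of each $X_i$ into a \emph{leading part}, which is its best-ranked mass of total size $w_i$, and a \emph{remainder}. (This may divide one atom.) Lay out all the leading parts together along $[0,1)$, in order of increasing rank, and let $W_i$ be the set occupied by item $i$. Then, separately for each $i$, lay out the remainder of item $i$ along $[0,1)\setminus W_i$, again in order of increasing rank.
\end{quote}

In the layout, mass is represented by length, and all intervals are closed on the left and open on the right. We will see that the weights sum to $1$, so each $q\in[0,1)$ receives one atom of each item $i$. Call its rank $X_i(q)$. The output is the distribution of this profile for a uniformly random $q$. It is compatible by construction.

\subsection{Optimality of the Algorithm}

\begin{lemma}\label{lem:couple}
Suppose that $w_1,\dots,w_n\ge0$ sum to $1$ and that
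\begin{equation}\label{eq:cover}
\sum_j\min\{w_j,a_j(t)\}\ge M(t)\qquad\text{for all }t.
\end{equation}
Then the layout sells each item $i$ with probability exactly $w_i$.
\end{lemma}

\begin{proof}
Let $Y(q)$ be the rank of the leading atom placed at $q$. Fix $i$ and $t$. Within $[0,1)\setminus W_i$, the sets $\{X_i\le t\}$ and $\{Y\le t\}$ are initial segments, of respective lengths
\[
a_i(t)-\min\{w_i,a_i(t)\}\qquad\text{and}\qquad\sum_{j\ne i}\min\{w_j,a_j(t)\}.
\]
By \eqref{eq:cover} and $M(t)\ge a_i(t)$, the first segment is contained in the second. Taking $t=X_i(q)$ gives $Y(q)\le X_i(q)$ for every $q\notin W_i$. The inequality is strict, since the two atoms belong to different items. Hence item $i$ is never sold outside $W_i$. The sets $W_1,\dots,W_n$ partition $[0,1)$, so item $i$ is sold exactly on $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
\emph{The lower bound.} If some item has rank at most $t$, but none of the items $1,\dots,k$ does, then $J>k$. By the union bound, every compatible distribution therefore has $\Pr[J>k]\ge M(t)-\sum_{i\le k}a_i(t)$ for every $t$.

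\emph{The sweep attains it.} The functions $a_i$ and $M$ are nondecreasing, so each round starts with its constraints satisfied. Round $t$ ends with $\sum_i w_i=M(t)$, because $\sum_i a_i(t)\ge M(t)$. At that moment $w_i\le a_i(t)$ for all $i$, and afterwards the weights only grow. Thus the final weights satisfy \eqref{eq:cover}, and they sum to $M(m)=1$. By Lemma~\ref{lem:couple}, the output has $\Pr[J>k]=\sum_{i>k}w_i$.

Fix $k$. If this sum is zero, it is at most $L_k$. Otherwise, let $t$ be the last round in which it increased. In that round the sweep got past items $1,\dots,k$ with room to spare, so it left $w_i=a_i(t)$ for every $i\le k$. Hence, from the end of round $t$ onward,
\[
\sum_{i>k}w_i=M(t)-\sum_{i\le k}a_i(t)\le L_k .
\]
So the output has $\Pr[J>k]=L_k$ for every $k$. Every compatible $F$ satisfies
\[
R(p,F)=\sum_{k=1}^{n-1}(p_{k+1}-p_k)\Pr\nolimits_F[J>k],
\]
and the coefficients are nonnegative. The output is therefore a best response, with the stated revenue.

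\emph{Running time.} The sweep makes $mn$ updates. The layout places at most $m+n$ whole or divided atoms, and the profile changes only at a point where one of them begins. The output is thus a list of at most $m+n$ profiles, found by polynomially many additions, subtractions and comparisons. This count holds for arbitrary real probabilities. If the input probabilities are multiples of $1/d$, then so is every mass computed, and hence the bit complexity is polynomial for rational input.
\end{proof}

In particular, if every marginal is uniform on a multiset of size $d$, the output consists of $d$ equally likely profiles, counted with multiplicity. This is a perfect coupling in the sense of~\cite{BFGLT}, and it maximizes $\Pr[J\le k]$ for all $k$ at once, as in their Theorem~3.1.

\section{Hardness of Approximation}

This section is independent of the previous one.

\begin{theorem}\label{thm:hard}
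For every $\epsilon\in(0,1)$ and every tie-breaking rule, finding an $O(n^{1-\epsilon})$-approximation to the max-min pricing problem is NP-hard. This holds even when each marginal is an explicit list of rational values and probabilities that takes $\mathrm{poly}(n)$ bits.
\end{theorem}

Write $\alpha=\alpha(G)$ for the size of a largest independent set of a simple graph $G$. We reduce from the following standard gap problem.

\begin{theorem}[H{\aa}stad~\cite{Hastad}, derandomized by Zuckerman~\cite{Zuckerman}]\label{thm:mis}
For every fixed $\delta\in(0,1/2)$, it is NP-hard to distinguish $N$-vertex graphs with $\alpha\le N^{\delta}$ from those with $\alpha\ge N^{1-\delta}$.
\end{theorem}

\subsection{The Construction and an Outline of the Proof}

Let $G=(V,E)$ have $N$ vertices, and fix an integer $r\ge1$. The items are the $n=N^r$ tuples in $V^r$, numbered $1,\dots,n$ in any order. Write $i[c]$ for the vertex in coordinate $c$ of item $i$. Items $i$ and $j$ \emph{conflict} if $\{i[c],j[c]\}\in E$ for some $c$.

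Let $B=4n$. For $j=1,\dots,n$, a buyer of \emph{type $j$} has value $B^j$ for item $j$ and for every item that conflicts with $j$, and value $0$ for all other items. Let $D$ be the joint distribution in which the buyer has type $j$ with probability $B^{-j}$, and all values are $0$ with the remaining probability. \emph{The pricing instance consists of the marginals of $D$.} Each marginal has at most $n+1$ values, and each value and probability takes $O(n\log n)$ bits. For fixed $r$, the construction takes polynomial time.

We will show that
\[
\tfrac14\alpha^r\ \le\ R^*\ \le\ \alpha^r+rN+1 .
\]
For the lower bound, the seller offers a conflict-free set of items. For the upper bound, the adversary always answers with $D$.

\subsection{Proof}

\begin{lemma}\label{lem:lb}
$R^*\ge\alpha^r/4$.
\end{lemma}

\begin{proof}
Let $I$ be a largest independent set of $G$. Offer each of the $\alpha^r$ items $j\in I^r$ at price $B^j/2$, and offer nothing else. Fix a compatible distribution and an offered item $j$. The probability that some item has value above $B^j$ is at most $n\sum_{\ell>j}B^{-\ell}\le 2nB^{-j-1}=B^{-j}/2$. So with probability at least $B^{-j}/2$, we have $v_j=B^j$ and no value is larger.

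The other offered items do not conflict with $j$, so they never have value $B^j$. On the event above, their utilities are therefore at most $B^{j-1}$, while item $j$ has utility $B^j/2>B^{j-1}$ and is sold. Thus each offered item earns at least $(B^j/2)(B^{-j}/2)=1/4$.
\end{proof}

\begin{lemma}\label{lem:ub}
Every pricing $p$ satisfies $R(p,D)\le\alpha^r+rN+1$.
\end{lemma}

\begin{proof}
Call type $j$ \emph{profitable} if it pays more than $B^{j-1}$. The other types together contribute at most $n/B<1$ to the revenue. Type $j$ never pays more than $B^j$, so each profitable type contributes at most~$1$. It remains to show that there are at most $\alpha^r+rN$ profitable types.

Let $b(j)$ be the item bought by a profitable type $j$. This type has positive value for $b(j)$, so $b(j)$ equals $j$ or conflicts with $j$. Moreover,
\begin{equation}\label{eq:key}
\text{if $i<j$ are both profitable, then $b(i)$ does not conflict with $j$.}
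\end{equation}
Otherwise type $j$ would value $b(i)$ and $b(j)$ equally, and would strictly prefer $b(i)$, because $p_{b(i)}\le B^i\le B^{j-1}<p_{b(j)}$.

First consider the profitable types with $b(i)=i$. By \eqref{eq:key}, no two of them conflict. In each coordinate, the vertices that they use thus form an independent set of $G$. Hence there are at most $\alpha^r$ such types.

For every other profitable type $i$, choose a coordinate $c$ in which $b(i)$ and $i$ have adjacent vertices, and give $i$ the label $(c,i[c])$. If two types $i<j$ had the same label, then $j[c]=i[c]$, and so $b(i)$ would conflict with $j$, contrary to \eqref{eq:key}. The labels are therefore distinct, and there are at most $rN$ such types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that an algorithm finds a $Cn^{1-\epsilon}$-approximation, for a constant $C$. Let $r=\lceil3/\epsilon\rceil$, and take a graph from the gap problem of Theorem~\ref{thm:mis} with $\delta=1/r$. Then either $\alpha^r\le N$ or $\alpha^r\ge n/N$. Run the algorithm on the instance above to obtain a pricing $p$. In the first case, Lemma~\ref{lem:ub} gives $R(p,D)\le(r+2)N$. In the second case, the compatibility of $D$ and Lemma~\ref{lem:lb} give
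\[
R(p,D)\ \ge\ R(p)\ \ge\ \frac{n/(4N)}{Cn^{1-\epsilon}}\ =\ \frac{N^{r\epsilon-1}}{4C}\ \ge\ \frac{N^2}{4C}.
\]
We can compute $R(p,D)$ directly, since $D$ has only $n+1$ profiles. In doing so we may break ties toward higher prices: this can only raise the revenue, and Lemma~\ref{lem:ub} holds for every rule. The result distinguishes the two cases whenever $N>4C(r+2)$, and smaller graphs are handled by exhaustive search.
\end{proof}

\paragraph{Tightness.}
As observed in~\cite{BFGLT}, item $i$ never earns more than its monopoly revenue $\max_x x\Pr[v_i\ge x]$. So $R^*$ is at most $n$ times the largest monopoly revenue. Offering only the corresponding item, just below its monopoly price, is therefore an $O(n)$-approximation.

\section{A Single Price for MHR Marginals}\label{sec:mhr}

A distribution $F_i$ on $[0,\infty)$ with density $f_i$ has \emph{monotone hazard rate} (MHR) if $f_i/(1-F_i)$ is nondecreasing where $F_i<1$. The following is Theorem~5.3 of~\cite{BFGLT}. The proof is their comparison with an exponential distribution, written with tail probabilities in place of quantiles.

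\begin{theorem}
Suppose that all marginals are MHR, and let $\mu$ be their largest median. Offer only an item with median $\mu$, at price $\mu$. The resulting revenue guarantee is within a factor $2+1/\ln2<3.443$ of that of every individually rational mechanism.
\end{theorem}

\begin{proof}
This pricing earns $\mu/2$ under every correlation. Each function $H_i=-\ln(1-F_i)$, with values in $[0,\infty]$, is convex and has $H_i(0)=0$ and $H_i(\mu)\ge\ln2$. Hence $1-F_i(x)\le2^{-x/\mu}$ for $x\ge\mu$. Consider the comonotonic distribution, in which all items take their values at the same uniformly random quantile. It has $\Pr[\max_i v_i>x]=\max_i(1-F_i(x))$, and so
\[
\mathbb E\bigl[\max_i v_i\bigr]\le\mu+\int_\mu^\infty2^{-x/\mu}\,dx=\Bigl(2+\frac1{\ln2}\Bigr)\frac\mu2 .
\]
Against this compatible distribution, no individually rational mechanism earns more than the expected welfare on the left.
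\end{proof}

\end{document}
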